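\documentclass[11pt]{article}
\usepackage{latexsym, amssymb, amsmath, amsthm}

\def \F {{\mathbb F}}
\def \Z {{\mathbb Z}}
\def \T {{\rm Tr}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\begin{document}

\begin{center}
{\Large \bf Three variables suffice for a bent function whose dual is not bent}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The dual of a bent function in odd characteristic need not be bent. \c Ce\c smelio\u glu, Meidl and Pott
showed that there are infinitely many such non-dual-bent functions. Their proof leads to a condition on a
character sum in an extension field, which they check for examples in characteristic $3$ and $5$.
We give a short proof that works for all odd primes $p$ at once and stays in the prime field: if $d$ is the
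least quadratic non-residue modulo $p$, then $x^2+dy^2+(z+xy)^2$ is bent and its dual is not. The reason is that
$p$ signs which are not all equal cannot add up to a multiple of $p$. Adding squares gives examples in every
dimension $n\ge 3$, and we show that there are none in smaller dimension.
\end{abstract}

\section{Introduction}

Let $p$ be a prime and $\epsilon_p=e^{2\pi i/p}$. A function $f:\F_p^n\rightarrow\F_p$ is {\it bent} if all
values of its {\it Walsh transform}
\[ \widehat{f}(b)=\sum_{x\in\F_p^n}\epsilon_p^{f(x)-b\cdot x},\qquad b\in\F_p^n, \]
have absolute value $p^{n/2}$. For odd $p$ these values are then of the form
\begin{equation}
\label{dual}
\widehat{f}(b)=\zeta_b\,p^{n/2}\epsilon_p^{f^*(b)},
\end{equation}
with $\zeta_b=\pm1$ if $p^n\equiv 1\bmod 4$ and $\zeta_b=\pm i$ otherwise, see \cite[Property 8]{ksw}.
As $p$ is odd, $\zeta_b$ and $f^*(b)\in\F_p$ are uniquely determined. For $p=2$, equation (\ref{dual}) holds
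with $\zeta_b=1$. The function $f^*$ is the {\it dual} of $f$. Following \cite{cmp13}, a bent function is
{\it dual-bent} if its dual is bent, and {\it non-dual-bent} if not. Replacing the dot product by another
nondegenerate inner product only composes $f^*$ with a linear bijection, so it does not affect these notions.

If $\zeta_b=\zeta$ is the same for all $b$, then $f$ is {\it weakly regular}. In this case Fourier inversion gives
\[ p^n\epsilon_p^{f(y)}=\sum_{b\in\F_p^n}\widehat{f}(b)\epsilon_p^{b\cdot y}=\zeta p^{n/2}\widehat{f^*}(-y), \]
so $f$ is dual-bent, see \cite{hk}. This covers all Boolean bent functions, and from now on $p$ is odd.

The first infinite classes of non-weakly regular bent functions \cite{cmm} turned out to be dual-bent, whereas
some ternary functions found by computer are not \cite{cmp13}. That infinitely many non-dual-bent functions exist
is the main result of \c Ce\c smelio\u glu, Meidl and Pott in \cite{cmp16}. They introduce the
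{\it semi-direct sum} $f(x)+g(y+h(x))$ and use it to build a bent function on $\F_{p^m}\times\F_p^2$ from
linearly independent $1,\alpha,\beta\in\F_{p^m}$. With the Walsh spectra of quadratic monomials from \cite{hk},
they show that its dual is not bent if
\begin{equation}
\label{old}
\Big|\sum_{b_1,b_2\in\F_p}\eta(1+b_1\alpha+b_2\beta)\epsilon_p^{-b_1b_2}\Big|\ne p,
\end{equation}
where $\eta$ is the quadratic character. They evaluate this sum for particular $\alpha,\beta$ in $\F_{3^3}$,
$\F_{3^4}$ and $\F_{5^3}$, and then raise the dimension recursively. This gives examples for $p\in\{3,5\}$ and
$n\ge5$. Wang and Fu \cite[Theorem 1]{wf} extended the construction to generalized bent functions, allowed
$m=2$, and replaced (\ref{old}) by a necessary and sufficient condition on $p^2$ sums of the same kind.
There too, the non-bentness of the dual is verified for a particular choice of the parameters.

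The aim of this note is a proof in which no such sum has to be evaluated. We show that for every odd prime $p$
and every $n\ge 3$ the function
\begin{equation}
\label{Fn}
x_1^2+dx_2^2+(x_3+x_1x_2)^2+x_4^2+\cdots+x_n^2
\end{equation}
is non-dual-bent, where $d$ is the least positive quadratic non-residue modulo $p$. In Section \ref{sec2} we find
the dual for $n=3$ by completing squares. In Section \ref{sec3} a count of signs finishes the proof.
Section \ref{sec4} is not needed for this proof. There we show that the bound $n\ge3$ is best possible,
and we recover and sharpen criterion (\ref{old}).

\section{A bent function in three variables}
\label{sec2}

Let $\eta$ be the quadratic character of $\F_p$, with $\eta(0)=0$, and let $\Gamma=\sum_{x\in\F_p}\epsilon_p^{x^2}$.
We use the following classical facts on Gauss sums. The sign of $\Gamma$ will play no role.
\begin{lemma}
\label{gauss}
We have $\Gamma^2=\pm p$, and for $t,b\in\F_p$ with $t\ne0$,
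\[ \sum_{x\in\F_p}\epsilon_p^{tx^2-2bx}=\eta(t)\,\Gamma\,\epsilon_p^{-b^2/t}. \]
\end{lemma}
{\it Proof.}
Since $tx^2-2bx=t(x-b/t)^2-b^2/t$, we may assume $b=0$. The equation $tx^2=u$ has $1+\eta(t)\eta(u)$ solutions,
so $\sum_x\epsilon_p^{tx^2}=\eta(t)\sum_u\eta(u)\epsilon_p^u$. The case $t=1$ shows that the last sum is $\Gamma$.
Finally, $\eta(-1)\Gamma^2=\sum_{x,y}\epsilon_p^{x^2-y^2}=\sum_{u,v}\epsilon_p^{uv}=p$. \hfill$\Box$

\begin{proposition}
\label{bent}
For a non-square $d\in\F_p$, the function
\[ F(x,y,z)=x^2+dy^2+(z+xy)^2 \]
from $\F_p^3$ to $\F_p$ is bent, and its dual is given by
\begin{equation}
\label{Fstar}
F^*(2a,2b,2c)=-a^2-\frac{(b-ac)^2}{d-c^2}-c^2.
\end{equation}
\end{proposition}
{\it Proof.}
Fix $a,b,c\in\F_p$, and put $u=x+cy$ and $w=z+xy$. The map $(x,y,z)\mapsto(u,y,w)$ permutes $\F_p^3$, and
$F(x,y,z)-2(ax+by+cz)$ equals
\[ \big(u^2-2au\big)+\big((d-c^2)y^2-2(b-ac)y\big)+\big(w^2-2cw\big). \]
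Here $d-c^2\ne0$, because $d$ is a non-square. Summing over $u$, $y$ and $w$ with Lemma \ref{gauss} gives
\[ \widehat{F}(2a,2b,2c)=\eta(d-c^2)\,\Gamma^3\,\epsilon_p^{-a^2-(b-ac)^2/(d-c^2)-c^2}. \]
As $p^{-3/2}\Gamma^3\in\{\pm1,\pm i\}$, both claims follow. \hfill$\Box$

\section{Non-dual-bent functions in every odd characteristic}
\label{sec3}

The minimal polynomial $1+X+\cdots+X^{p-1}$ of $\epsilon_p$ takes the value $p$ at $X=1$. Hence there is a ring
homomorphism $\pi:\Z[\epsilon_p]\rightarrow\F_p$ with $\pi(\epsilon_p)=1$.
\begin{lemma}
\label{signs}
Let $S=\sum_{c\in\F_p}s_c\epsilon_p^{e_c}$, where $e_c\in\F_p$ and the signs $s_c\in\{\pm1\}$ are not all equal.
Then $\pi(S)\ne0$ and $|S|^2\ne p$.
\end{lemma}
{\it Proof.}
The integer $\sum_cs_c$ is odd and lies strictly between $-p$ and $p$, so it is not divisible by $p$.
Its residue is both $\pi(S)$ and $\pi(\overline{S})$. Thus $\pi(S\overline{S})\ne0=\pi(p)$. \hfill$\Box$

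\begin{theorem}
\label{main}
Let $p$ be an odd prime, let $d$ be the least positive quadratic non-residue modulo $p$, and let $n\ge3$.
Then $(\ref{Fn})$ is a non-dual-bent function from $\F_p^n$ to $\F_p$. In particular, there are infinitely many
non-dual-bent functions in every odd characteristic.
\end{theorem}
{\it Proof.}
For $n=3$ the function is the bent function $F$ of Proposition \ref{bent}. Using (\ref{Fstar}), and summing
first over $b$ and then over $a$ with Lemma \ref{gauss}, we get
\[ \widehat{F^*}(0,0,0)=\sum_{a,b,c\in\F_p}\epsilon_p^{F^*(2a,2b,2c)}=\Gamma^2S,\qquad
S=\sum_{c\in\F_p}\eta(d-c^2)\epsilon_p^{-c^2}. \]
The sign at $c=0$ is $\eta(d)=-1$. The sign at $c=1$ is $\eta(d-1)=1$, by the minimality of $d$.
Lemma \ref{signs} gives $|S|\ne p^{1/2}$. Hence $|\widehat{F^*}(0,0,0)|\ne p^{3/2}$, and $F^*$ is not bent.

It remains to add squares. For any $f:\F_p^n\rightarrow\F_p$ and $t\in\F_p^*$, the Walsh transform of
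$f(x)+ty^2$ at $(a,2b)$ is $\widehat{f}(a)\eta(t)\Gamma\epsilon_p^{-b^2/t}$. So $f(x)+ty^2$ is bent exactly when
$f$ is, and in that case $f(x)+y^2$ has the dual $f^*(x)-y^2/4$. Therefore $f(x)+y^2$ is non-dual-bent whenever
$f$ is, and the theorem follows by induction on $n$. \hfill$\Box$

\begin{remark}
The function $F$ is a semi-direct sum in the sense of \cite{cmp16}, with $f=x^2+dy^2$, $g=z^2$ and $h=xy$.
The idea of testing the dual at the origin is also from \cite{cmp16}. The map $\pi$ is reduction modulo the
prime ideal $(1-\epsilon_p)$, a standard tool; this ideal is used in \cite{wf} to prove $f^{**}(x)=f(-x)$ for
dual-bent functions. What shortens the proof is the choice of a function $g$ in one variable instead of two.
The resulting sum has $p$ terms, in place of the $p^2$ terms in $(\ref{old})$, and so two of its signs
already decide the matter.
\end{remark}

\begin{example}
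For $p=3$ and for $p=5$ we have $F=x^2+2y^2+(z+xy)^2$. In the first case $S=-1+2\epsilon_3^{-1}$ and $|S|^2=7$.
In the second case $S=-1+2\epsilon_5^{-1}-2\epsilon_5$ and $|S|^2=11+2\sqrt5$.
\end{example}

\section{Two further applications}
\label{sec4}

Lemma \ref{signs} also shows that Theorem \ref{main} covers all dimensions in which non-dual-bent functions exist.
\begin{theorem}
\label{two}
Every bent function $f:\F_p^2\rightarrow\F_p$ is weakly regular. A non-dual-bent function from $\F_p^n$ to
$\F_p$, $p$ odd, exists if and only if $n\ge3$.
\end{theorem}
{\it Proof.}
By (\ref{dual}) we have $\widehat{f}(a,b)=\zeta_{a,b}\,p\,\epsilon_p^{f^*(a,b)}$ with $\zeta_{a,b}=\pm1$.
For fixed $a$,
\[ \sum_{b\in\F_p}\zeta_{a,b}\epsilon_p^{f^*(a,b)}=\frac1p\sum_{b\in\F_p}\widehat{f}(a,b)
=\sum_{x\in\F_p}\epsilon_p^{f(x,0)-ax}. \]
The map $\pi$ sends the right side to $0$, so by Lemma \ref{signs} the sign $\zeta_{a,b}$ does not depend on $b$.
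By symmetry it does not depend on $a$ either. Hence $f$ is weakly regular, and so dual-bent. A non-dual-bent
function in one variable would give one in two variables by adding a square, so there is none.
For $n\ge3$ we apply Theorem \ref{main}. \hfill$\Box$\\[.5em]
We now return to the functions of \cite[Corollary 2]{cmp16}. For the rest of this section, $\eta$ and $\T$ are the
quadratic character and the absolute trace of $\F_{p^m}$, and the inner product on $\F_{p^m}$ is $\T(ax)$.
In the next theorem, the equivalence of (i) and (ii) and the sufficiency of (iii) are due to Wang and Fu
\cite[Theorem 1]{wf}. We repeat their short calculation and add the necessity of (iii).
\begin{theorem}
\label{family}
Let $\alpha,\beta\in\F_{p^m}$ be such that $\gamma_b=1+b_1\alpha+b_2\beta\ne0$ for all $b=(b_1,b_2)\in\F_p^2$,
and put $s(b)=\eta(\gamma_b)$. Then
\[ H(x,y_1,y_2)=\T(x^2)+(y_1+\T(\alpha x^2))(y_2+\T(\beta x^2)) \]
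is a bent function on $\F_{p^m}\times\F_p^2$, and the following are equivalent:
\begin{itemize}
\item[(i)] $H$ is dual-bent;
\item[(ii)] $U(y)=\sum_{b\in\F_p^2}s(b)\epsilon_p^{-b_1b_2-b\cdot y}$ has absolute value $p$ for all $y\in\F_p^2$;
\item[(iii)] $s(b)$ depends on at most one of $b_1$ and $b_2$.
\end{itemize}
In particular, $H$ is non-dual-bent if $(\ref{old})$ holds.
\end{theorem}
{\it Proof.}
Lemma \ref{gauss} and its proof hold over $\F_{p^m}$, with traces in the exponents and with a Gauss sum $\Gamma_m$
satisfying $\Gamma_m^2=\pm p^m$. Taking the two factors of the product in $H$ as new variables, we obtain
\[ \widehat{H}(2a,b)=p\,\epsilon_p^{-b_1b_2}\sum_{x\in\F_{p^m}}\epsilon_p^{\T(\gamma_bx^2-2ax)}
=p\,\Gamma_m\,s(b)\,\epsilon_p^{-\T(a^2/\gamma_b)-b_1b_2}. \]
So $H$ is bent, and $H^*(2a,b)=-\T(a^2/\gamma_b)-b_1b_2$. A second application of the lemma gives
\[ \widehat{H^*}(x,y_1,y_2)=\eta(-1)\Gamma_m\epsilon_p^{\T(x^2)}\,U\big(y_1-\T(\alpha x^2),\,y_2-\T(\beta x^2)\big). \]
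Hence (i) and (ii) are equivalent. If $s$ does not depend on one of its variables, summing over that variable
first gives (ii).

Now assume (ii). We have $|U(y)|^2=\sum_{v\in\F_p^2}A(v)\epsilon_p^{-v_1v_2-v\cdot y}$, where
\[ A(v)=\sum_{b\in\F_p^2}s(b)s(b+v)\epsilon_p^{-(v_2b_1+v_1b_2)}, \]
so $A(v)=0$ for all $v\ne0$ by Fourier inversion. Fix $v$ with $k=2v_1v_2\ne0$. Let $L_j$ be the line
$v_2b_1+v_1b_2=j$, and let $P_j$ be the product of the values of $s$ on $L_j$. From $A(v)=0$ and the minimal
polynomial of $\epsilon_p$, the sum of the $p$ signs $s(b)s(b+v)$, $b\in L_j$, is independent of $j$.
So is their product, which equals $P_jP_{j+k}$ because $L_j+v=L_{j+k}$. Thus $P_j=P_{j+2k}$ for all $j$, and all
$P_j$ are equal. In other words, the product of $s$ over a line not parallel to an axis depends only on the
direction of the line.

The $p+1$ lines through a point $b$ cover every other point exactly once. Multiplying the products of $s$ over
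these lines therefore gives $s(b)^p\prod_{c\in\F_p^2}s(c)$, which is $s(b)$ up to a fixed sign. Only the two lines
parallel to the axes contribute factors that vary with $b$. Hence $s(b)=\sigma_1(b_1)\sigma_2(b_2)$ for some
$\sigma_1,\sigma_2:\F_p\rightarrow\{\pm1\}$, and
\[ 0=A(1,1)=\prod_{r=1}^2\ \sum_{t\in\F_p}\sigma_r(t)\sigma_r(t+1)\epsilon_p^{-t}. \]
By Lemma \ref{signs}, there is an $r$ for which $\sigma_r(t)\sigma_r(t+1)$ is independent of $t$. Then
$\sigma_r(t)=\sigma_r(t+2)$ for all $t$, so $\sigma_r$ is constant and (iii) holds. \hfill$\Box$

\begin{example}
Let $\omega\in\F_{3^3}$ satisfy $\omega^3+\omega^2=1$, and let $\alpha=\omega$, $\beta=\omega^2$. This is
\cite[Example 4]{cmp16}, where $(\ref{old})$ fails and the dual was examined with Magma. The elements
$\gamma_{(0,0)}=1$ and $\gamma_{(1,1)}=(1-\omega)^2$ are squares, while
$\gamma_{(0,1)}=1+\omega^2=-(1+\omega)^3=-\omega^{-6}$ is not. So $s$ depends on both variables, and $H$ is
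non-dual-bent.
\end{example}

\section{Concluding remarks}

The existence of infinitely many non-dual-bent functions, first proved in \cite{cmp16}, follows from the
quadratic Gauss sum over $\F_p$ and a count of $p$ signs modulo $p$. The argument needs no extension fields,
no known Walsh spectra and no numerical check. It gives an explicit non-dual-bent function of degree four for
every pair $(p,n)$ for which a non-dual-bent function exists, namely for $p$ odd and $n\ge3$.

\end{document}
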